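\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hilbert space without the law of quantum ergodicity:\\
A classification of complex conditional probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak measurements assign complex conditional probabilities to the outcomes between an initial and a final condition. Hofmann has proposed that the Hilbert space formalism follows when the Bayesian rules for these probabilities are supplemented by a law of quantum ergodicity. Here, it is shown that these relations admit a continuous family of observables with no Hilbert space representation. The missing condition is that two intermediate outcomes can be inferred in either order. With this condition in place of quantum ergodicity, the rules are all valid in classical probability theory, and their complex solutions can be classified completely for four or more complementary observables. If the observables have $d$ outcomes and there are at least $d+2$ of them, quantum mechanics is the only solution, so that the inner product, the Born rule and quantum ergodicity are all derived. The bound is sharp for every prime power $d$. If the matrix of measurement probabilities has its maximal rank $d^2$ and $d\geq 3$, the additional condition need not be assumed, and the only alternative to quantum mechanics is a finite affine plane.
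\end{abstract}

\maketitle

\section{Introduction}

A weak measurement performed between a preparation $a$ and a final measurement $b$ assigns a complex number $p(m|a,b)$ to each outcome $m$ of a third observable \cite{Aha88}. For these numbers and for the ordinary measurement probabilities, quantum theory predicts
\begin{equation}
\label{eq:qm}
p(m|a,b)=\frac{\langle b|m\rangle\langle m|a\rangle}{\langle b|a\rangle},
\qquad
p(a|b)=|\langle a|b\rangle|^2 .
\end{equation}
The first relation underlies the direct measurement of photon wavefunctions \cite{Lun11}, and the corresponding joint distributions of Kirkwood and Dirac have become a standard tool of quantum physics \cite{Kir33,Dir45,Arv24}. Since the left hand sides of Eq.~(\ref{eq:qm}) are experimental data, one may ask which relations between these data force the existence of the vectors on the right hand sides.

Hofmann proposed that Bayesian rules and one non-classical law, called quantum ergodicity, are enough \cite{Hof13,Hof14}. His construction fixes a reference outcome $b$ and obtains inner products by rescaling $p(m|a,b)$. For each reference, this does produce a Hilbert space. However, Eq.~(\ref{eq:qm}) requires that a single set of vectors works for all references, and this does not follow from the construction.

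Later characterizations of the Kirkwood-Dirac distribution single it out among the representations of a given Hilbert space \cite{Spr25,Jor26}. Axiomatic theories of complex probabilities have either taken the complex calculus as the starting point for a quantum theory \cite{You94} or derived the rules of that calculus \cite{Sur26}, and Feynman's rules have been obtained by postulating a pair of real numbers for each measurement sequence \cite{Goy10}. Mathematically, the closest results concern the reconstruction of vectors from their triple products \cite{App11,Chi16}. In particular, Appleby, Flammia and Fuchs gave necessary and sufficient conditions on the phases of the triple products of a symmetric informationally complete measurement \cite{App11}. In that setting, the moduli are fixed in advance at their quantum values, which corresponds to assuming quantum ergodicity. To my knowledge, the solutions of the Bayesian relations themselves have not been determined.

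In the following, I first show by an explicit example that quantum ergodicity does not imply Eq.~(\ref{eq:qm}). I then replace it by a rule of classical probability theory and find all complex solutions. Each solution consists of quantum sectors joined by a classical combinatorial structure, and a counting argument shows that this structure cannot accommodate more than $d+1$ observables with $d$ outcomes. Finally, I show that the replacement rule is itself a consequence of Hofmann's chain rule when the measurement statistics are complete.

\section{Bayesian relations between physical properties}
\label{sec:rules}

Consider $N$ observables $A,B,M,F,\ldots$, where $N$ may be infinite. Each observable is a finite or countable set of at least two outcomes, denoted by the corresponding lower case letter. The ordinary probabilities satisfy $\sum_a p(a|b)=1$ and $p(a'|a)=\delta_{a,a'}$. Until Sec.~\ref{sec:zeros}, different observables are assumed to be complementary, meaning that $p(a|b)>0$ whenever $A\neq B$. The symmetry $p(a|b)=p(b|a)$ is not assumed. A complex number $p(m|a,b)$ is given for all $A\neq B$ and all $M$. Each relation below is required whenever the two conditions in each of its complex probabilities belong to different observables, and all sums are taken to converge absolutely.

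The first rule states that the probabilities are normalized and reproduce their own conditions,
\begin{equation}
\label{eq:norm}
\sum_m p(m|a,b)=1,\qquad p(a'|a,b)=\delta_{a,a'},\qquad p(b'|a,b)=\delta_{b,b'} .
\end{equation}
The second is Bayes' rule, in the cyclic ordering used in \cite{Hof14},
\begin{equation}
\label{eq:bayes}
p(m|a,b)\,p(a|b)=p(a|b,m)\,p(m|b).
\end{equation}
The third is Hofmann's condition of determinism, according to which no information is lost when $a$ is exchanged for $m$ at fixed $b$,
\begin{equation}
\label{eq:det}
\sum_m p(a'|m,b)\,p(m|a,b)=\delta_{a,a'} .
\end{equation}
The fourth states that the magnitude of a probability is unchanged when the two conditions are interchanged,
\begin{equation}
\label{eq:rev}
|p(m|a,b)|=|p(m|b,a)| .
\end{equation}

The fifth rule concerns two intermediate outcomes in the sequence $a,m,f,b$. Their joint probability can be found by first inferring $m$ from $(a,b)$ and then $f$ from $(m,b)$. It can also be found by first inferring $f$ from $(a,b)$ and then $m$ from $(a,f)$. The two results should agree,
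\begin{equation}
\label{eq:order}
p(f|m,b)\,p(m|a,b)=p(m|a,f)\,p(f|a,b).
\end{equation}
I will refer to this rule as order independence. For positive probabilities at ordered times, it is the consistency condition of reciprocal processes \cite{Jam74}. Unless all four observables are different, it already follows from Eq.~(\ref{eq:norm}).

None of the five rules (\ref{eq:norm})--(\ref{eq:order}) is specific to quantum mechanics. They all hold for ordinary random variables of which any two determine the others. They also hold for the weak values in Eq.~(\ref{eq:qm}), as substitution shows.

The derivation in \cite{Hof13,Hof14} does not use order independence. Instead, it uses the chain rule
\begin{equation}
\label{eq:chain}
\sum_m p(f|m,b)\,p(m|a,b)=p(f|a,b),
\end{equation}
which is Eq.~(\ref{eq:det}) for $F=A$ and the sum of Eq.~(\ref{eq:order}) over $m$ otherwise. To this and to Eqs.~(\ref{eq:norm}) and (\ref{eq:bayes}), it adds the law of quantum ergodicity in the two forms
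\begin{equation}
\label{eq:erg}
p(a|m,b)\,p(m|a,b)=p(m|a),
\qquad
p(b|a)\,|p(m|a,b)|^2=p(b|m)\,p(m|a).
\end{equation}
The first form implies $p(m|a)=p(a|m)$, and the second then implies Eq.~(\ref{eq:rev}). Thus order independence is the only one of the five rules that is not among Hofmann's relations.

\section{Quantum ergodicity without a common Hilbert space}
\label{sec:counter}

It is possible to satisfy all of these earlier relations while violating order independence. Let $x,y,z$ be strings of six bits, added modulo two, and define
\begin{equation}
g(x)=(-1)^{x_1x_4+x_2x_5+x_3x_6+x_1x_2x_3}.
\end{equation}
This is a cubic bent function \cite{Rot76}, and it satisfies $\sum_x g(x)g(x+y)=64\,\delta_{y,0}$. Indeed, the sum over $x_4,x_5,x_6$ vanishes unless $y_1=y_2=y_3=0$, and the remaining sum then vanishes unless $y_4=y_5=y_6=0$. For every $z$, the real symmetric matrix
\begin{equation}
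H^z_{yx}=\tfrac18\, g(z)\,g(x+y+z)
\end{equation}
therefore squares to the identity. It generates the unitary evolution $U^z(t)=\cos t+iH^z\sin t$.

Introduce one observable with $64$ outcomes for each time $t\in[0,\pi)$. For $a=(x,t_a)$, $m=(y,t_m)$ and $b=(z,t_b)$ with $t_a\neq t_b$, let
\begin{equation}
\label{eq:model}
p(m|a,b)=\frac{U^z_{zy}(t_b-t_m)\,U^z_{yx}(t_m-t_a)}{U^z_{zx}(t_b-t_a)} .
\end{equation}
These are weak values, except that the Hamiltonian depends on the final outcome. Because the diagonal elements of $H^z$ all equal $1/8$, the matrix elements factorize,
\begin{equation}
U^z_{yx}(t_m-t_a)=g(z)\,g(x+y+z)\,u(m,a),
\qquad
u(m,a)=\delta_{x,y}\cos(t_m-t_a)+\tfrac{i}{8}\sin(t_m-t_a).
\end{equation}
Their moduli are independent of $z$ and define the ordinary probabilities $p(m|a)=|u(m,a)|^2$, which are positive for different times.

In the chain rule and in both forms of quantum ergodicity, all complex probabilities have the same final condition $b$. These relations therefore hold as they do in a quantum system with the Hamiltonian $H^z$, and so does Eq.~(\ref{eq:norm}). To check Bayes' rule, write Eq.~(\ref{eq:model}) as
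\begin{equation}
\label{eq:signs}
p(m|a,b)=\sigma(x,y,z)\,\frac{u(b,m)\,u(m,a)}{u(b,a)},
\qquad
\sigma(x,y,z)=g(x)g(y)g(z)g(x+y+z).
\end{equation}
The sign $\sigma$ is symmetric and $u(a,b)=u(b,a)^*$. Hence $p(m|a,b)p(a|b)=\sigma\,u(b,m)u(m,a)u(a,b)$ is invariant under cyclic permutations, which is Eq.~(\ref{eq:bayes}). Moreover, $p(m|b,a)=p(m|a,b)^*$.

Now take a fourth outcome $f=(v,t_f)$, with all four times different. Both sides of Eq.~(\ref{eq:order}) are non-zero, and the factors $u$ cancel in their ratio,
\begin{equation}
\frac{p(f|m,b)\,p(m|a,b)}{p(m|a,f)\,p(f|a,b)}
=\sigma(y,v,z)\,\sigma(x,y,z)\,\sigma(x,y,v)\,\sigma(x,v,z).
\end{equation}
Choose $x=0$, and let $y,v,z$ be the first three unit vectors. The right hand side is then the product of $g$ over the eight strings whose last three bits vanish, which is $-1$. For weak values, the ratio is always $+1$. No assignment of state vectors in a Hilbert space of any dimension can reproduce Eq.~(\ref{eq:model}).

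The example shows that a change of the reference $b$ need not be a gauge transformation. All references give amplitudes with the same moduli, but their phases are incompatible. Significantly, this happens even though the observables are connected by a continuous evolution.

\section{Sectors of linked outcomes}
\label{sec:sectors}

Order independence removes this ambiguity. It still allows both classical and quantum solutions, and the following statement describes all the ways in which they can be combined.

\medskip
\noindent\textbf{Result 1.} \emph{Let $N\geq4$. The five rules (\ref{eq:norm})--(\ref{eq:order}) hold if and only if there is a family of sets of outcomes, called sectors, with the following properties.}

\emph{(i) Any two outcomes of different observables belong to exactly one sector $\alpha(a,b)$.}

\emph{(ii) Each sector $\alpha$ has a Hilbert space of dimension $n_\alpha\geq1$. For every observable, the outcomes that lie in $\alpha$ label an orthonormal basis of this space.}

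\emph{(iii) There are weights $w_\alpha(b)>0$ such that, for $\alpha=\alpha(a,b)$,}
\begin{equation}
\label{eq:sector}
p(a|b)=w_\alpha(b)\,|\langle a|b\rangle_\alpha|^2,
\qquad
p(m|a,b)=
\begin{cases}
\langle b|m\rangle_\alpha\langle m|a\rangle_\alpha/\langle b|a\rangle_\alpha & \text{if } m\in\alpha,\\
0&\text{if } m\notin\alpha .
\end{cases}
\end{equation}
\emph{The sectors and weights are unique. The vectors are unique up to their phases and one unitary in each sector.}
\medskip

Suppose first that (i)--(iii) hold. By (i), each term in the five rules vanishes unless all of its outcomes lie in $\alpha(a,b)$. Within that sector, the rules are the usual identities for weak values, with the same factor $w_\alpha(b)$ on both sides of Bayes' rule. The rest of this section and the next one establish the converse.

Call three outcomes $a,m,b$ of three different observables linked if $p(m|a,b)\neq0$. This property is invariant under cyclic permutations by Eq.~(\ref{eq:bayes}) and under a transposition by Eq.~(\ref{eq:rev}), so it does not depend on the order. Four outcomes of four different observables contain four triples. Any two of these triples share two outcomes and can be placed on the left hand side of Eq.~(\ref{eq:order}), with the other two on the right. Therefore,
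\begin{equation}
\label{eq:link}
\text{if two of the four triples are linked, then all four are linked.}
\end{equation}

For $X\neq A,B$, let $S_X(a,b)$ be the set of outcomes of $X$ linked with $a$ and $b$. It is not empty, because the probabilities sum to one. Call a choice $s$ of one outcome $s_X$ from every observable a selection if all of its triples are linked. Any pair $a,b$ can be completed to a selection by choosing $s_X\in S_X(a,b)$ arbitrarily. Indeed, by Eq.~(\ref{eq:link}), the linked triples $(a,b,s_X)$ and $(a,b,s_Y)$ imply that $(a,s_X,s_Y)$ and $(b,s_X,s_Y)$ are linked. The triples $(a,s_X,s_Y)$ and $(a,s_X,s_Z)$ then imply that $(s_X,s_Y,s_Z)$ is linked.

For a given selection, the set $S_X(s_A,s_B)$ is the same for all pairs of observables $A,B$ other than $X$. To see this, let $x$ be linked with $s_A$ and $s_B$, and let $M\neq A,B,X$. Since $(s_A,s_B,s_M)$ is linked, Eq.~(\ref{eq:link}) shows that $x$ is linked with $s_M$ and $s_B$. Any pair can be reached by such replacements. Denote the common set by $\alpha_X(s)$, and define the sector generated by $s$ as the union $\alpha$ of these sets over all $X$. It contains every $s_X$.

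Replacing $s_X$ by another element of $\alpha_X(s)$ gives a new selection. It generates the same sector, because each $\alpha_Y$ can be computed from two observables different from both $X$ and $Y$. This step uses $N\geq4$. After two such replacements, any given outcomes $a,b\in\alpha$ of different observables are part of a selection that generates $\alpha$. Consequently,
\begin{equation}
\label{eq:closure}
\alpha\cap X=S_X(a,b)\qquad\text{for all }X\neq A,B .
\end{equation}
Two sectors that contain $a$ and $b$ thus agree on all observables other than $A$ and $B$. There are at least two such observables, and Eq.~(\ref{eq:closure}) applied to their outcomes shows that the sectors also agree on $A$ and $B$. This proves (i). In addition, all triples from three different observables within a sector are linked, and $p(m|a,b)=0$ for $m\notin\alpha(a,b)$.

\section{Emergence of amplitudes and the Born rule}
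\label{sec:amplitudes}

Throughout this section, all outcomes belong to one fixed sector $\alpha$. It is therefore possible to divide by the complex probability of any triple from three different observables.

The argument makes repeated use of an elementary fact. Suppose that non-zero numbers $\kappa(y,x)$ are defined for outcomes of different observables, among at least three observables. Then
\begin{equation}
\label{eq:gauge}
\kappa(z,y)\,\kappa(y,x)=\kappa(z,x)\ \text{ for all distinct } X,Y,Z
\quad\Longrightarrow\quad
\kappa(y,x)=\frac{k(y)}{k(x)}
\end{equation}
for some function $k$. For the proof, note that exchanging $x$ and $y$ in the hypothesis gives $\kappa(x,y)\kappa(y,x)=1$. Fix an outcome $o_0$ of an observable $O$, and put $k(x)=\kappa(x,o_0)$ for $X\neq O$. This gives the claim outside $O$. For any $o\in O$, the product $\kappa(o,x)k(x)$ has the same value for any two outcomes $x$ of different observables other than $O$. Since there are at least two such observables, it is independent of $x$. Taking this value as $k(o)$ completes the proof.

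The first task is to find non-zero amplitudes $G$ such that
\begin{equation}
\label{eq:factor}
p(m|a,b)=\frac{G(b,m)\,G(m,a)}{G(b,a)}
\end{equation}
for any three different observables. As in \cite{Hof14}, and in the related constructions of \cite{Jam74,App11}, I start from a reference outcome $r_0$ of an observable $R$ and put $G(m,a)=p(m|a,r_0)$ for $A,M\neq R$. For any $r\in R$ and three different observables other than $R$, order independence reads
\begin{equation}
\label{eq:reference}
p(b|m,r)\,p(m|a,r)=p(m|a,b)\,p(b|a,r).
\end{equation}
The case $r=r_0$ is Eq.~(\ref{eq:factor}) for all triples that do not involve $R$.

It remains to include the outcomes of $R$ in each of the three positions. Dividing Eq.~(\ref{eq:reference}) by its version for $r_0$ shows that $\kappa(m,a)=p(m|a,r)/G(m,a)$ satisfies the hypothesis of Eq.~(\ref{eq:gauge}) on the $N-1\geq3$ remaining observables. Writing the resulting function $k(m)$ as $G(r,m)$ gives Eq.~(\ref{eq:factor}) with $r$ as the final condition. Next, insert the cases already obtained into Eq.~(\ref{eq:order}) with $f=r$. The result is
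\begin{equation}
p(r|m,b)\,\frac{G(b,m)}{G(r,m)}=p(r|a,b)\,\frac{G(b,a)}{G(r,a)} .
\end{equation}
There are at least two observables other than $B$ and $R$, so this quantity depends only on $b$ and $r$. Calling it $G(b,r)$ gives Eq.~(\ref{eq:factor}) with $r$ as the intermediate outcome. Finally, Eq.~(\ref{eq:order}) with $m=r$ and with $a$ from a fourth observable yields
\begin{equation}
p(f|r,b)=\frac{p(r|a,f)\,p(f|a,b)}{p(r|a,b)}=\frac{G(b,f)\,G(f,r)}{G(b,r)},
\end{equation}
which is the case of an initial condition $r$. With the definition $G(a',a)=\delta_{a,a'}$, Eq.~(\ref{eq:factor}) also holds for $M=A$ and $M=B$.

The other rules now turn the amplitudes into inner products. For every observable $M$,
\begin{equation}
\label{eq:complete}
\sum_{m\in\alpha\cap M}G(x,m)\,G(m,y)=G(x,y).
\end{equation}
This is normalization if $X\neq Y$, it is determinism if $X=Y\neq M$, and it is trivial if $X=Y=M$. Inserting Eq.~(\ref{eq:factor}) into Bayes' rule gives
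\begin{equation}
\label{eq:born}
\frac{p(a|b)}{G(b,a)\,G(a,b)}=\frac{p(m|b)}{G(b,m)\,G(m,b)} .
\end{equation}
The ratio therefore depends only on $b$ and defines $w_\alpha(b)$. By Eq.~(\ref{eq:complete}), it equals $\sum_{a\in\alpha\cap A}p(a|b)$, which is positive. It follows that $G(b,a)G(a,b)>0$ for different observables, and hence
\begin{equation}
\kappa(m,a)=\frac{G(m,a)}{G(a,m)^*}=\frac{|G(m,a)|}{|G(a,m)|}.
\end{equation}
In terms of this ratio, Eq.~(\ref{eq:rev}) states that $\kappa(b,m)\kappa(m,a)=\kappa(b,a)$. Thus $\kappa(m,a)=k(m)/k(a)$, where $k$ can be replaced by its modulus. The rescaled amplitudes
\begin{equation}
\langle m|a\rangle_\alpha=\sqrt{\frac{k(a)}{k(m)}}\;G(m,a)
\end{equation}
satisfy $\langle m|a\rangle_\alpha=\langle a|m\rangle_\alpha^*$, and the rescaling preserves Eqs.~(\ref{eq:factor}), (\ref{eq:complete}) and (\ref{eq:born}).

Fix an observable $A$, and let $|x\rangle$ be the vector with components $\langle a|x\rangle_\alpha$ for $a\in\alpha\cap A$. By Eq.~(\ref{eq:complete}), these vectors are square summable and have the inner products $\langle x|y\rangle_\alpha$. The vectors of any observable $M$ are orthonormal. They are complete because $\sum_m|\langle m|a\rangle_\alpha|^2=1$ for every $a$. This proves (ii) and (iii).

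As for uniqueness, any representation of the form (i)--(iii) obeys Eq.~(\ref{eq:closure}), which determines the sectors. The weights are then fixed by the sum following Eq.~(\ref{eq:born}). If two sets of inner products describe the same sector, their ratio satisfies Eq.~(\ref{eq:gauge}) and equals $k(m)/k(a)$. Conjugate symmetry makes $|k|$ constant. After a change of phases the inner products coincide, so the vectors are related by a unitary. This completes the proof of Result~1.

The assumption $N\geq4$ cannot be dropped. Take three observables with outcomes $\pm1$ and $p(a|b)=1/2$. For three different observables, let
\begin{equation}
\label{eq:three}
p(m|a,b)=\tfrac12\left(1+a\,m\,b\;e^{\pm i\theta}\right),
\end{equation}
where the sign is that of the permutation $(A,M,B)$. All five rules hold for every $\theta$. If $\theta$ is not a multiple of $\pi/2$, none of these probabilities vanishes, so there could only be a single sector. However, $p(a|m,b)p(m|a,b)=(1+a\,m\,b\cos\theta)/2$ differs from the value $1/2$ required by Eq.~(\ref{eq:qm}).

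\section{The number of complementary observables}
\label{sec:count}

If there is only one sector, all weights equal one and Eq.~(\ref{eq:sector}) reduces to Eq.~(\ref{eq:qm}). At the other extreme, all sectors have dimension one. They are then the points of a classical phase space, the outcomes are lines, and $p(m|a,b)$ indicates whether $m$ passes through the intersection of $a$ and $b$. The decisive difference is that a system with several sectors has room for only a limited number of observables.

\medskip
\noindent\textbf{Result 2.} \emph{Let $N\geq4$ and let the five rules hold. Then all observables have the same number $d$ of outcomes, and the following statements are equivalent.}

\emph{(a) Eq.~(\ref{eq:qm}) holds, with each observable an orthonormal basis of one Hilbert space.}

\emph{(b) The law of quantum ergodicity holds.}

\emph{(c) For one pair $a,b$ and one third observable $M$, none of the numbers $p(m|a,b)$ vanishes.}

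\noindent\emph{If these statements fail, $N$ is at most countable and every sector satisfies}
\begin{equation}
\label{eq:bound}
(N-1)\,n_\alpha\leq d .
\end{equation}
\emph{In particular, they hold if $d$ is finite and $N\geq d+2$, and they hold if $N$ is uncountable.}
\medskip

The sectors containing a fixed outcome $a$ partition the outcomes of every other observable. Each of these observables therefore has
\begin{equation}
\label{eq:sum}
d=\sum_{\beta\ni a}n_\beta
\end{equation}
outcomes. Varying $A$ shows that $d$ is the same for all observables.

Next, a sector $\alpha$ that contains all outcomes of one observable $A$ is the only sector. Given any $b$ with $B\neq A$, choose $m\in\alpha$ from a third observable. The sector $\alpha(m,b)$ contains some outcome of $A$, so it shares this outcome and $m$ with $\alpha$. By (i), the two sectors coincide, and $b\in\alpha$. Since (c) says that $\alpha(a,b)$ contains all of $M$, it follows that (c) implies (a). Substitution shows that (a) implies (b), and (b) implies (c) because $p(m|a)>0$.

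Now suppose that there are several sectors, and fix one of them, $\alpha$. By the previous paragraph, there is an outcome $a\notin\alpha$. For each $B\neq A$, consider the sectors $\alpha(a,b)$ with $b\in\alpha\cap B$. Together, they cover the $n_\alpha$ outcomes in $\alpha\cap B$, so their dimensions add up to at least $n_\alpha$. No sector can occur for two different observables $B$. Otherwise, it would share outcomes of both with $\alpha$ and would equal $\alpha$, although it contains $a$. The sum in Eq.~(\ref{eq:sum}) thus contains $N-1$ disjoint groups of terms, each contributing at least $n_\alpha$. This proves Eq.~(\ref{eq:bound}), and it shows that $N$ is at most countable. The same counting is used in design theory to bound the size of common subsquares of orthogonal Latin squares \cite{Hor74}.

The bound is attained. For a prime power $q\geq3$, the plane over the field with $q$ elements has $q+1$ classes of parallel lines. Assign to each class an orthonormal basis of $\mathbb{C}^n$, chosen so that no overlap between different bases vanishes. Let an outcome be a line together with a vector from the basis of its class. Each point of the plane defines a sector, consisting of all outcomes whose lines pass through it, with weight $1/q$. This gives $N=q+1$, $d=qn$ and $n_\alpha=n$, with equality in Eq.~(\ref{eq:bound}). The case $n=1$, which also satisfies the five rules for $q=2$, shows that $d+2$ cannot be lowered for any prime power $d$. Likewise, the plane over the rational numbers, with a strictly positive probability distribution on each line, is a classical solution with countably many outcomes and observables.

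Quantum ergodicity is thus a consequence of the five rules whenever there are more complementary observables than a classical phase space can hold. For two outcomes, four observables are enough. Statement (c) gives an alternative criterion. Once the five rules are accepted, a single directly measured wavefunction without zeros implies the Hilbert space structure of all the observables.

\section{Complete statistics and affine planes}
\label{sec:complete}

So far, order independence has been an assumption. In \cite{Hof13}, each pair of observables is meant to give a complete description of the state in terms of $d^2$ joint probabilities. If the available preparations actually span all $d^2$ parameters, order independence can be derived. This condition can be tested using ordinary probabilities only. Let $K$ be the rank of the matrix $p(f|c)$, whose rows and columns run over the outcomes of all observables. It plays the role of the number of degrees of freedom in Hardy's reconstruction of quantum theory \cite{Har01}.

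\medskip
\noindent\textbf{Result 3.} \emph{Let all observables have $d<\infty$ outcomes. Assume Eqs.~(\ref{eq:norm}), (\ref{eq:bayes}), (\ref{eq:rev}) and the chain rule (\ref{eq:chain}), but neither order independence nor quantum ergodicity. Then $K\leq d^2$. If $K=d^2$, and if $d\geq3$ or $N\geq4$, exactly one of the following is true.}

\emph{(a) The observables are orthonormal bases of $\mathbb{C}^d$, Eq.~(\ref{eq:qm}) holds, and some $p(m|a,b)$ is not real.}

\emph{(b) The observables are the $d+1$ parallel classes of an affine plane of order $d$, and $p(m|a,b)$ is one if $m$ passes through the intersection of $a$ and $b$, and zero otherwise.}
\medskip

For a preparation $c$ and observables $A\neq B$, define the joint probability by
\begin{equation}
\rho_c(a,b)=
\begin{cases}
p(a|c,b)\,p(b|c)&\text{if } C\neq B,\\
p(b|a,c)\,p(a|c)&\text{if } C\neq A .
\end{cases}
\end{equation}
By Bayes' rule, the two expressions agree when both apply. By Eq.~(\ref{eq:norm}), the marginals are $p(a|c)$ and $p(b|c)$.

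To transform these distributions, write Bayes' rule as $p(f|a,b)=p(b|f,a)\,p(f|a)/p(b|a)$ for $B,F\neq A$. For $C\neq A$, the chain rule then gives its own mirror image,
\begin{equation}
\label{eq:mirror}
\sum_b p(f|a,b)\,p(b|a,c)=\frac{p(f|a)}{p(c|a)}\sum_b p(c|b,a)\,p(b|f,a)=\frac{p(f|a)}{p(c|a)}\,p(c|f,a)=p(f|a,c).
\end{equation}
Summing Bayes' rule also gives
\begin{equation}
\label{eq:total}
\sum_a p(m|a,b)\,p(a|b)=p(m|b),\qquad \sum_b p(f|a,b)\,p(b|a)=p(f|a).
\end{equation}
It follows that, for $M\neq B$ and $F\neq A$,
\begin{equation}
\label{eq:transform}
\rho_c(m,b)=\sum_a p(m|a,b)\,\rho_c(a,b),
\qquad
\rho_c(a,f)=\sum_b p(f|a,b)\,\rho_c(a,b).
\end{equation}
The first identity is the chain rule if $C\neq B$, and the second is Eq.~(\ref{eq:mirror}) if $C\neq A$. The remaining cases are the two parts of Eq.~(\ref{eq:total}). Taking marginals yields
\begin{equation}
p(f|c)=\sum_{a,b}p(f|a,b)\,\rho_c(a,b)
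\end{equation}
for every $F$. The matrix $p(f|c)$ thus factors through a space of dimension $d^2$, and $K\leq d^2$. If $K=d^2$, the distributions $\rho_c(a,b)$ span this space for every pair $A\neq B$.

For four different observables, Eq.~(\ref{eq:transform}) allows $\rho_c(m,f)$ to be computed by passing through either $(M,B)$ or $(A,F)$. The difference between the two results must vanish,
\begin{equation}
\sum_{a,b}\Big(p(f|m,b)\,p(m|a,b)-p(m|a,f)\,p(f|a,b)\Big)\rho_c(a,b)=0 .
\end{equation}
Since the $\rho_c$ span the whole space, each coefficient is zero. This is order independence.

The $d$ rows of $p(f|c)$ that belong to any one observable add up to the same row of ones, so $K\leq 1+N(d-1)$. Hence $K=d^2$ requires $N\geq d+1$, and $N\geq4$ is automatic for $d\geq3$. Results 1 and 2 now apply. If there are several sectors, Eq.~(\ref{eq:bound}) forces $N=d+1$ and $n_\alpha=1$ for all $\alpha$. The sectors are then $d^2$ points, and each outcome is a line containing $d$ of them. The lines through a point join it to $(d+1)(d-1)=d^2-1$ distinct other points, so they form an affine plane. This is case (b).

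If there is a single sector, Eq.~(\ref{eq:qm}) holds. Were all $p(m|a,b)$ real, the construction of Sec.~\ref{sec:amplitudes} would produce real vectors. Their projectors would span at most $d(d+1)/2$ dimensions, contradicting $K=d^2$. This gives case (a) and completes the proof. The excluded case $d=2$, $N=3$ is a true exception, since the example in Eq.~(\ref{eq:three}) has $K=4$.

For complete statistics, a single conditional probability different from zero and one is therefore enough to imply the Hilbert space formalism. Even this is unnecessary if no affine plane of order $d$ exists. By the Bruck-Ryser theorem, that is the case whenever $d$ equals $1$ or $2$ modulo $4$ and is not a sum of two squares, for example for $d=6$ and $d=14$ \cite{Bru49}.

Result 3 also gives a precise form to the analogy between affine planes and mutually unbiased bases \cite{Woo06,San04}. Let $d\geq3$, $N=d+1$ and $p(a|b)=1/d$ for all different observables. The matrix $p(f|c)$ acts as the identity on the $N(d-1)$ dimensional space of vectors that sum to zero within each observable, and it has rank one on the orthogonal complement. Thus $K=d^2$. The solutions of Eqs.~(\ref{eq:norm}), (\ref{eq:bayes}), (\ref{eq:rev}) and (\ref{eq:chain}) are then exactly the affine planes of order $d$ and the complete sets of mutually unbiased bases in $\mathbb{C}^d$. The two structures are the real and the non-real solutions of one system of equations. This does not decide whether the existence of one implies the existence of the other.

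\section{Extension to orthogonal outcomes}
\label{sec:zeros}

The set of all orthonormal bases includes pairs that are not complementary. To cover them, allow $p(a|b)=0$ for different observables, and let $p(m|a,b)$ be defined only if $p(a|b)>0$. Impose the five rules and the chain rule whenever all of their complex probabilities are defined. In Bayes' rule, a side is also understood to be zero if its ordinary probability is zero. Two observables are called complementary if all ordinary probabilities between them are positive.

\medskip
\noindent\textbf{Result 4.} \emph{Let all observables have $d<\infty$ outcomes and obey these rules. Suppose that every finite set of observables has a further observable that is complementary to all of its members. Then the observables are orthonormal bases of $\mathbb{C}^d$, and Eq.~(\ref{eq:qm}) holds wherever it is defined.}
\medskip

The set of all bases of $\mathbb{C}^d$ satisfies these assumptions, because a generic basis has no vanishing overlap with finitely many given vectors.

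For the proof, call a finite set of at least $d+2$ pairwise complementary observables a reference set. By repeated use of the assumption, there is a reference set complementary to any finite set of observables. By Results 1 and 2, each reference set is represented by rank one projectors on $\mathbb{C}^d$, uniquely up to a unitary. A unitary that fixes the projectors of two complementary bases is a multiple of the identity. A representation of a reference set therefore has a unique extension to any larger reference set.

Fix a represented reference set $\mathcal{R}_0$. For any observable $X$, choose a reference set $\mathcal{R}$ complementary to $X$ and to $\mathcal{R}_0$. Extend the representation to $\mathcal{R}_0\cup\mathcal{R}$, restrict it to $\mathcal{R}$, and extend it to $\mathcal{R}\cup\{X\}$. This assigns projectors to $X$, and the result is unchanged when $\mathcal{R}$ is enlarged. Given a second choice $\mathcal{R}'$, take $\mathcal{R}''$ complementary to $X$, $\mathcal{R}_0$, $\mathcal{R}$ and $\mathcal{R}'$. The choices $\mathcal{R}$, $\mathcal{R}\cup\mathcal{R}''$, $\mathcal{R}''$, $\mathcal{R}'\cup\mathcal{R}''$ and $\mathcal{R}'$ then all give the same projectors, so the assignment is well defined.

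Any three observables $A,M,B$ can now be treated with the same $\mathcal{R}$. For two different members $R$ and $S$ of $\mathcal{R}$, the chain rule and Bayes' rule give
\begin{equation}
p(m|a,r)=\sum_s p(m|s,r)\,p(s|a,r)=\frac{\langle r|m\rangle\langle m|a\rangle}{\langle r|a\rangle},
\qquad
p(m|a)=\sum_r p(m|a,r)\,p(r|a)=|\langle m|a\rangle|^2 .
\end{equation}
The same formulas hold for any other pair among $A,M,B$. If $p(a|b)>0$, then $p(b|a,r)\neq0$, and order independence in the form of Eq.~(\ref{eq:reference}) can be solved for $p(m|a,b)$. The solution is the weak value in Eq.~(\ref{eq:qm}).

\section{Conclusions}

The Hilbert space formalism can be derived from complex conditional probabilities, but the law of quantum ergodicity is not what makes the derivation work. Together with the chain rule, it provides a Hilbert space for each final condition, and the example of Sec.~\ref{sec:counter} shows that these spaces can be incompatible. They are tied together by the requirement that intermediate outcomes can be inferred in either order. This requirement is necessary for Eq.~(\ref{eq:qm}), and it is automatic when the measurement statistics are complete.

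With order independence included, no specifically quantum law has to be postulated. The same five rules describe classical phase spaces, quantum systems and the combinations classified in Result 1. Only the quantum solutions can accommodate more than $d+1$ complementary observables. The symmetry of transition probabilities, the Born rule, the reversal of complex phases under an exchange of the conditions, and both forms of quantum ergodicity then follow.

These results concern exact probabilities for discrete outcomes, and they take the use of complex numbers from the experimental data. They do not specify a dynamical law or a rule for composing systems. It also remains open how far the rank $K$ can fall below $d^2$ before the chain rule ceases to imply order independence.

\end{document}
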